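\documentclass[11pt]{amsart}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{paralist}
\usepackage[colorlinks,citecolor=magenta]{hyperref}

\newcommand\Defn[1]{\textbf{#1}}
\renewcommand\emptyset{\varnothing}
\newcommand\Znn{\mathbb{Z}_{\ge0}}
\newcommand\kk{\mathbf{k}}
\newcommand\Partial{\widetilde{\partial}}
\newcommand\gen[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\title{Short proofs for $f$- and $h$-vectors of relative simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    A relative simplicial complex is what remains of a simplicial complex
    after a subcomplex is removed. Codenotti, Katth\"an, and Sanyal determined
    the $f$-vectors of relative complexes, and the $h$-vectors of fully
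    Cohen--Macaulay relative complexes, on a ground set of given size. We give
    short proofs of both theorems. Their two coupled recursions reduce to one
    monotone recursion, and the required shellings come from completing each
    face by its smallest missing vertices.

    The theorems of Kruskal--Katona, Macaulay, and Bj\"orner--Frankl--Stanley
    are not assumed. What is needed of the first two follows from a single
    rank inequality of Green, whose proof is included.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \Defn{simplicial complex} on the ground set $[n] := \{1,\dots,n\}$ is a
family $\Delta \subseteq 2^{[n]}$ that is closed under taking subsets. If
$\Gamma \subseteq \Delta$ is a second such family, then $\Psi = \Delta
\setminus \Gamma$ is a \Defn{relative simplicial complex} with
\Defn{presentation} $(\Delta,\Gamma)$, a notion due to Stanley~\cite{Sta87}. It
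is \Defn{proper} if $\Gamma \neq \emptyset$. Its
\Defn{$\boldsymbol f$-vector} $f(\Psi) = (f_{-1},f_0,\dots,f_{d-1})$ lists the
numbers $f_k$ of faces of dimension $k$, that is, of cardinality $k+1$. The
$f$-vectors of simplicial complexes were found by Kruskal~\cite{Kru} and
Katona~\cite{Kat}. Codenotti, Katth\"an, and Sanyal~\cite{CKS} settled the
relative version of the problem:
\begin{center}
    \it How large a ground set does a proper relative complex with a given
    $f$-vector need?
\end{center}

The answer is phrased in terms of binomial representations. Given $k \ge 1$,
every $r \in \Znn$ can be written in exactly one way as $r = \sum_{j=1}^k
\binom{r_j}{j}$ with $r_k > \dots > r_1 \ge 0$. We set
\[
    \partial_k(r) \ := \ \sum_{j \,:\, r_j \ge j} \binom{r_j}{j-1}
    \qquad \text{and} \qquad
    \Partial_k(r) \ := \ \sum_{j \,:\, r_j \ge j} \binom{r_j-1}{j-1} \, .
\]
Thus vanishing terms of the representation are discarded, as is customary. The
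formulas in~\cite{CKS} have to be read with the same convention.

Let $\delta$ stand for either $\partial$ or $\Partial$. To a vector $c =
(c_0,\dots,c_{d-1}) \in \Znn^d$ we attach its
\Defn{$\boldsymbol\delta$-sequences} $a, b \in \Znn^d$. They are given by
$a_{d-1} := c_{d-1}$, $b_{d-1} := 0$, and, for $k = d-1,\dots,1$,
\begin{equation}\label{eqn:rec}
\begin{aligned}
    a_{k-1} &\ := \ \max\bigl(\delta_{k+1}(a_k),\ c_{k-1} + \delta_{k+1}(b_k)\bigr) \, ,\\
    b_{k-1} &\ := \ \max\bigl(\delta_{k+1}(b_k),\ \delta_{k+1}(a_k) - c_{k-1}\bigr) \, .
\end{aligned}
\end{equation}

\begin{thm}[{\cite[Thm.~1]{CKS}}]\label{thm:f}
    Let $n > 0$ and $f = (0,f_0,\dots,f_{d-1}) \in \Znn^{d+1}$, and let $a,b$
    be the $\partial$-sequences of $(f_0,\dots,f_{d-1})$. Some proper relative
    complex on $[n]$ has $f$-vector $f$ if and only if $a_0 \le n$.
\end{thm}

The proof in~\cite{CKS} quotes the Kruskal--Katona theorem and runs an
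induction on both sequences. In Section~\ref{sec:f} we eliminate $a$, which
leaves one monotone inequality in each dimension. This step is a condensed form
of their argument, and it also covers finite multicomplexes
(Section~\ref{sec:multi}). The substance of Theorem~\ref{thm:f} lies in the
Kruskal--Katona inequality, which it contains as a special case. We therefore
prove that inequality too, without shifting or compression operators.

The \Defn{$\boldsymbol h$-vector} $h(\Psi) = (h_0,\dots,h_d)$ of a relative
complex of dimension $d-1$ is determined by
\begin{equation}\label{eqn:h}
    \sum_{\tau \in \Psi} t^{d-|\tau|} \ = \ \sum_{i=0}^d h_i \, (t+1)^{d-i} \, .
\end{equation}
Its entries add up to $f_{d-1}$, so it is never zero. For Cohen--Macaulay (CM)
simplicial complexes, Stanley~\cite{Sta77} derived the possible $h$-vectors
from Macaulay's theorem~\cite{Mac}, and Bj\"orner, Frankl, and
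Stanley~\cite{BFS} realized them by explicit shellable complexes.
Following~\cite{CKS}, we call $\Psi$ \Defn{fully Cohen--Macaulay} on $[n]$ if it
has a presentation $(\Delta,\Gamma)$ on $[n]$ in which $\dim \Gamma = \dim \Psi$
and all three of $\Delta$, $\Gamma$, $\Psi$ are CM over a fixed field. The term
\Defn{fully shellable} is defined in the same way.

\begin{thm}[{\cite[Thm.~2]{CKS}}]\label{thm:h}
    For $n > 0$ and a nonzero vector $h = (0,h_1,\dots,h_d) \in \Znn^{d+1}$,
    the following are equivalent:
    \begin{enumerate}[\rm (a)]
        \item $h$ is the $h$-vector of a fully CM relative complex on $[n]$;
        \item $h$ is the $h$-vector of a fully shellable relative complex on
            $[n]$;
        \item the $\Partial$-sequences $a,b$ of $(h_1,\dots,h_d)$ satisfy
            $a_0 \le n-d$.
    \end{enumerate}
\end{thm}

The original proof of (c) $\Rightarrow$ (b) builds a relative multicomplex,
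translates multisets into facets, quotes the shelling theorem of~\cite{BFS},
and checks case by case that no restriction face lies in $\Gamma$. The original
proof of (a) $\Rightarrow$ (c) uses an exact sequence of Stanley--Reisner
modules, the vanishing of a $\mathrm{Tor}$, and initial ideals. None of these
steps is needed in Section~\ref{sec:h}. One map on faces shells $\Delta$,
$\Gamma$, and $\Psi$ at once, and for the converse it is enough to subtract
$h(\Gamma)$ from $h(\Delta)$.

Finally, in Section~\ref{sec:rank} we obtain the inequalities of
Kruskal--Katona and of Macaulay together from Green's hyperplane restriction
theorem~\cite{Gre}, and we prove the latter. A reader who grants the two
classical inequalities, as~\cite{CKS} does, may skip that section. With it,
Theorem~\ref{thm:f} rests on linear algebra alone, and Theorem~\ref{thm:h} uses
in addition only two textbook facts on CM complexes, stated in
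Section~\ref{sec:h}.

\section{\texorpdfstring{$f$}{f}-vectors of relative simplicial complexes}
\label{sec:f}

By a $k$-set we mean a set of $k$ positive integers. We list $k$-sets in
\Defn{reverse lexicographic order}: $\sigma < \pi$ if the largest element in
which they differ lies in $\pi$. Let $C_k(r)$ be the family of the first $r$ of
them. The \Defn{shadow} of a family consists of the sets obtained by deleting
one element from a member. The next lemma is the standard dictionary between
this order and binomial representations; cf.~\cite[Sect.~8]{GK}.

\begin{lem}\label{lem:order}
    Exactly $\Partial_k(r)$ members of $C_k(r)$ contain $1$, and the shadow of
    $C_k(r)$ is $C_{k-1}(\partial_k(r))$. In particular, $\Partial_k$ and
    $\partial_k$ are nondecreasing.
\end{lem}

\begin{proof}
    Put $P_j := \{r_{j+1}+1,\dots,r_k+1\}$. The predecessors of
    $\{r_1+1,\dots,r_k+1\}$ are the sets $P_j \cup T$ with $T$ a $j$-subset of
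    $[r_j]$, where $j$ ranges over the indices with $r_j \ge j$. There are $r$
    of them, so they form $C_k(r)$, and $\Partial_k(r)$ of them contain $1$.
    Deleting an element in all possible ways produces the sets $P_j \cup T'$
    with $T'$ a $(j-1)$-subset of $[r_j]$, for the same indices $j$. Listed for
    $j = k, k-1,\dots$, these are the first $\partial_k(r)$ sets of size $k-1$.
\end{proof}

The necessity statements rely on the following two inequalities, which are
proved in Section~\ref{sec:rank}. A \Defn{standard graded algebra} $A =
\bigoplus_k A_k$ is a quotient of a polynomial ring in finitely many variables
of degree one by a homogeneous ideal.

\begin{thm}[Kruskal~\cite{Kru}, Katona~\cite{Kat}; Macaulay~\cite{Mac}]
\label{thm:classical}
    Let $k \ge 1$.
    \begin{enumerate}[\rm (a)]
        \item Every simplicial complex satisfies $f_{k-1} \ge
            \partial_{k+1}(f_k)$.
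        \item Every standard graded algebra over an infinite field satisfies
            $\dim A_{k-1} \ge \Partial_k(\dim A_k)$.
    \end{enumerate}
\end{thm}

Call $x = (x_0,\dots,x_{d-1}) \in \Znn^d$
\Defn{$\boldsymbol\delta$-admissible} if $x_{k-1} \ge \delta_{k+1}(x_k)$ for
$1 \le k < d$. We compare vectors componentwise.

\begin{lem}\label{lem:least}
    The $\delta$-sequences of $c$ satisfy $a = b + c$, and $b$ is the least
    vector $x \in \Znn^d$ such that $x$ and $x + c$ are both
    $\delta$-admissible.
\end{lem}

\begin{proof}
    The two maxima in~\eqref{eqn:rec} differ by $c_{k-1}$, so $a = b + c$. Both
    $x$ and $x+c$ are admissible precisely when, for $1 \le k < d$,
    \[
        x_{k-1} \ \ge \ \max\bigl(\delta_{k+1}(x_k),\
        \delta_{k+1}(x_k + c_k) - c_{k-1}\bigr) \, .
    \]
    The vector $b$ satisfies this with equality. The right-hand side is
    nondecreasing in $x_k$, so for any solution $x$ the inequality $x_{d-1} \ge
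    0 = b_{d-1}$ propagates to $x \ge b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:f}]
    If $(\Delta,\Gamma)$ on $[n]$ has $f$-vector $f$, then
    Theorem~\ref{thm:classical}(a) shows that Lemma~\ref{lem:least} applies to
    $x_k = f_k(\Gamma)$. Hence $a_0 = b_0 + f_0 \le f_0(\Delta) \le n$.
    Conversely, as $a$ and $b$ are admissible, Lemma~\ref{lem:order} shows that
    \[
        \Delta \ := \ \{\emptyset\} \cup \bigcup_{k=0}^{d-1} C_{k+1}(a_k)
        \qquad \text{and} \qquad
        \Gamma \ := \ \{\emptyset\} \cup \bigcup_{k=0}^{d-1} C_{k+1}(b_k)
    \]
    are simplicial complexes on $[a_0]$. Since $a_k = b_k + f_k$, they are
    nested and $f(\Delta \setminus \Gamma) = f$.
\end{proof}

\section{\texorpdfstring{$f$}{f}-vectors of relative multicomplexes}
\label{sec:multi}

Allowing repeated elements in the faces leads to \Defn{multicomplexes} and
\Defn{relative multicomplexes}. The result of this section is not used later.

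\begin{thm}[{\cite[Thm.~5]{CKS}}]
    Theorem~\ref{thm:f} holds for finite proper relative multicomplexes if
    $\partial$ is replaced by $\Partial$.
\end{thm}

\begin{proof}
    A multicomplex is the monomial basis of a standard graded algebra, so
    Theorem~\ref{thm:classical}(b) and Lemma~\ref{lem:least} give necessity.
    For sufficiency, order the multisets $\{s_1 \le \dots \le s_k\}$ like the
    sets $\{s_1,s_2+1,\dots,s_k+k-1\}$. The first $k$-multiset containing a
    given $(k-1)$-multiset arises by adjoining a $1$, and this operation
    preserves the order. By Lemma~\ref{lem:order}, the shadow of the first $r$
    multisets of size $k$ thus consists of the first $\Partial_k(r)$ multisets
    of size $k-1$. Now define $\Delta$ and $\Gamma$ by initial segments as
    before.
\end{proof}

\section{\texorpdfstring{$h$}{h}-vectors of relative Cohen--Macaulay complexes}
\label{sec:h}

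A relative complex $\Psi$ whose facets all have the same size is
\Defn{shellable} if the facets can be listed so that, for each facet $\sigma$,
the faces of $\Psi$ that lie in $\sigma$ but in no earlier facet have a unique
minimal element. It is \Defn{Cohen--Macaulay} over $\kk$ if the quotient
$I_\Gamma / I_\Delta$ of Stanley--Reisner ideals is a Cohen--Macaulay module.
We use this notion only through two standard facts;
see~\cite[Sects.~II.3, III.2, III.7]{Sta96}.
\begin{enumerate}[\rm (F1)]
    \item Shellable complexes, relative or not, are CM over every field.
    \item If $\Delta$ is a CM simplicial complex of dimension $d-1$, then some
        standard graded algebra $A$ over an infinite field has $\dim A_i =
        h_i(\Delta)$ for $0 \le i \le d$. (Extend the field, and divide the
        Stanley--Reisner ring by a linear system of parameters.)
\end{enumerate}

For a $d$-set $\sigma$, let $R(\sigma)$ consist of those elements of $\sigma$
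that exceed the least positive integer missing from $\sigma$. We call
$|R(\sigma)|$ the \Defn{level} of $\sigma$. The sets of level $i$ are therefore
\[
    [d-i] \cup R \, , \qquad R \ \text{an $i$-subset of} \
    \{d-i+2,\, d-i+3,\, \dots\} \, ,
\]
and they are ordered like the sets $R$. To \Defn{lower} $\sigma$ is to replace
an element $v \ge 2$ with $v - 1 \notin \sigma$ by $v-1$. The result precedes
$\sigma$. A family $K$ of $d$-sets is \Defn{shifted} if it is closed under
lowering, and $\gen{K}$ denotes the simplicial complex that it generates.

The following proposition is known for $L = \emptyset$;
see~\cite[Sect.~11]{BW} for the shellability of shifted complexes
and~\cite{BFS,Bro} for the sets $R(\sigma)$. The relative case costs nothing
extra, because the facet in which a face first appears does not depend on the
family.

\begin{prop}\label{prop:shell}
    Let $L \subsetneq K$ be finite shifted families of $d$-sets, possibly with
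    $L = \emptyset$. Then $\Psi = \gen{K} \setminus \gen{L}$ is shellable of
    dimension $d-1$, and $h_i(\Psi)$ is the number of sets of level $i$ in $K
    \setminus L$.
\end{prop}

\begin{proof}
    For $|\tau| \le d$, let $\overline{\tau}$ be the $d$-set obtained by adding
    to $\tau$ the smallest positive integers that it lacks. If $\sigma
    \supseteq \tau$ is any $d$-set, then for each $j$ the $j$-th smallest
    element of $\sigma$ is at least that of $\overline{\tau}$. Repeatedly
    lowering the first element that is too large turns $\sigma$ into
    $\overline{\tau}$. Hence $\overline{\tau}$ is the first $d$-set containing
    $\tau$, and it belongs to every shifted family that has a member containing
    $\tau$. It follows that
    \[
        \Psi \ = \ \{ \tau \ : \ \overline{\tau} \in K \setminus L \} \, .
    \]
    So the facets of $\Psi$ are the members of $K \setminus L$, and in reverse
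    lexicographic order the faces that are new in $\sigma$ are those with
    $\overline{\tau} = \sigma$. This equation says that $\tau \subseteq \sigma$
    and that all elements of $\sigma \setminus \tau$ lie below the least
    positive integer missing from $\sigma$. In other words, $R(\sigma)
    \subseteq \tau \subseteq \sigma$. Thus the order is a shelling, and a facet
    of level $i$ contributes $(t+1)^{d-i}$ to~\eqref{eqn:h}.
\end{proof}

For $x \in \Znn^d$, let $K(x)$ consist of $[d]$ and the first $x_{i-1}$ sets of
level $i$, for $i = 1,\dots,d$. These are the facets used in~\cite{BFS}
and~\cite{CKS}, described without multisets.

\begin{prop}\label{prop:shifted}
    If $x$ is $\Partial$-admissible, then $K(x)$ is shifted and its members lie
    in $[d + x_0]$.
\end{prop}

\begin{proof}
    Lowering a set of level $i$ gives an earlier set of level $i$, unless the
    element replaced is $d-i+2$. That replacement is an order-preserving
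    bijection from the sets of level $i$ containing $d-i+2$ onto all sets of
    level $i-1$. For $i = 1$ it yields $[d]$. For $i \ge 2$,
    Lemma~\ref{lem:order} shows that it applies to the first
    $\Partial_i(x_{i-1}) \le x_{i-2}$ sets in its domain and to no other member
    of $K(x)$ of level $i$, so the images lie in $K(x)$.

    A member with largest element $v > d$ can be lowered to $[d-1] \cup \{v\}$.
    This is the $(v-d)$-th set of level $1$, and therefore $v - d \le x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:h}: (c) $\Rightarrow$ (b) $\Rightarrow$ (a)]
    By Lemma~\ref{lem:least} and Proposition~\ref{prop:shifted}, the families
    $K(b) \subsetneq K(a)$ are shifted, contain $[d]$, and consist of subsets
    of $[d+a_0] \subseteq [n]$. By Proposition~\ref{prop:shell}, $\Delta =
    \gen{K(a)}$, $\Gamma = \gen{K(b)}$, and $\Psi = \Delta \setminus \Gamma$
    are all shellable of dimension $d-1$, with $h_0(\Psi) = 0$ and $h_i(\Psi) =
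    a_{i-1} - b_{i-1} = h_i$ for $i \ge 1$. This is (b), and (b) implies (a)
    by~(F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:h}: (a) $\Rightarrow$ (c)]
    Choose a presentation in which $\Delta$ and $\Gamma$ are CM and $\dim
    \Gamma = \dim \Psi = d-1$. Then also $\dim \Delta = d-1$, and $h(\Delta) =
    h(\Gamma) + h$ by~\eqref{eqn:h}. By (F2) and
    Theorem~\ref{thm:classical}(b), Lemma~\ref{lem:least} applies to $x_k =
    h_{k+1}(\Gamma)$. Hence
    \[
        a_0 \ = \ b_0 + h_1 \ \le \ h_1(\Delta) \ = \ f_0(\Delta) - d
        \ \le \ n - d \, . \qedhere
    \]
\end{proof}

\begin{ex}
    For $h = (0,0,4)$ we find $a = (3,4)$ and $b = (3,0)$, so five vertices are
    needed. Here $K(b) = \{12,13,14,15\}$ is a star, and $\Psi$ consists of the
    four open edges $23$, $24$, $34$, $25$.
\end{ex}

\section{Shadows versus ranks}\label{sec:rank}

It remains to prove Theorem~\ref{thm:classical}. We begin with two properties
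of the functions $\partial_k$ and $\Partial_k$. The first one also underlies
Frankl's proof~\cite{Fra} of the Kruskal--Katona theorem.

\begin{lem}\label{lem:num}
    Let $k \ge 2$, $r \ge 0$, and $s = \Partial_k(r)$.
    \begin{enumerate}[\rm (i)]
        \item $\partial_k(r) = s + \partial_{k-1}(s)$.
        \item If $0 \le m < s$, then $\Partial_k(r-m) + \Partial_{k-1}(m) > m$.
    \end{enumerate}
\end{lem}

\begin{proof}
    Put $N := \{2,3,\dots\}$. Lemma~\ref{lem:order} applies equally to subsets
    of $N$, with $2$ in the role of $1$.

    (i) The members of $C_k(r)$ containing $1$ are the sets $\{1\} \cup \tau$,
    where $\tau$ runs through the first $s$ subsets of $N$ of size $k-1$. Since
    $\{1\} \cup \tau$ is the first $k$-set containing $\tau$, these $\tau$ are
    exactly the sets in the shadow of $C_k(r)$ that avoid $1$. The other sets
    in that shadow arise by adjoining $1$ to the $\partial_{k-1}(s)$ sets in
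    the shadow of the $\tau$'s.

    (ii) Let $\tau$ be the $(m+1)$-st subset of $N$ of size $k-1$, so that
    $\{1\} \cup \tau \in C_k(r)$. This set has $m$ predecessors containing $1$
    and, say, $p$ predecessors avoiding $1$, and $p + 1 \le r - m$. The latter
    are the first $p$ subsets $\sigma \subset N$ of size $k$, and they are
    characterized by $\sigma' < \tau$, where $\sigma' := \sigma \setminus
    \{\min \sigma\}$. Those containing $2$ correspond to the predecessors of
    $\tau$ in $N$ that avoid $2$, of which there are $m - \Partial_{k-1}(m)$.
    The next $k$-subset $\sigma$ of $N$ contains $2$ as well, for otherwise
    $\{2\} \cup \sigma'$ would be an earlier set violating the
    characterization. Hence
    $\Partial_k(r-m) \ge \Partial_k(p+1) = m - \Partial_{k-1}(m) + 1$.
\end{proof}

For a standard graded algebra $A$ over an infinite field and $k \ge 1$, let
\[
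    \rho_k(A) \ := \ \max_{x \in A_1} \ \dim x A_{k-1} \, .
\]
The maximum is attained on a nonempty Zariski-open subset of $A_1$. The next
result is Green's hyperplane restriction theorem, written as a bound on a rank.
The induction through $A/(x)$ and $A/(0:x)$ is also Green's;
cf.~\cite[Sect.~4.2]{BH}.

\begin{thm}[Green~\cite{Gre}]\label{thm:green}
    $\rho_k(A) \ge \Partial_k(\dim A_k)$.
\end{thm}

\begin{proof}
    We use induction on $k$ and, for fixed $k$, on $r := \dim A_k$. The case $r
    = 0$ is trivial. If $r > 0$, then $m := \rho_k(A) \ge 1$, which settles the
    case $k = 1$. For $k \ge 2$, choose $x \in A_1$ with $\dim xA_{k-1} = m$
    and set $A' := A/(x)$ and $A'' := A/(0:x)$. Multiplication by $x$
    identifies $A''_j$ with $xA_j$. In particular, $\dim A''_{k-1} = m$ and
    $\dim A'_k = r - m < r$.

    Since the field is infinite, some $y \in A_1$ attains both $\rho_k(A')$ and
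    $\rho_{k-1}(A'')$. The projection $yA_{k-1} \to yA'_{k-1}$ is onto, and its
    kernel contains $xyA_{k-2} \cong yA''_{k-2}$. Therefore
    \[
        m \ \ge \ \dim yA_{k-1} \ \ge \ \rho_k(A') + \rho_{k-1}(A'')
        \ \ge \ \Partial_k(r-m) + \Partial_{k-1}(m) \, ,
    \]
    and Lemma~\ref{lem:num}(ii) forces $m \ge \Partial_k(r)$.
\end{proof}

The Kruskal--Katona theorem has known algebraic counterparts for exterior
algebras and for algebras with bounded powers of the variables;
see~\cite{AHH,Gas}. In characteristic two, the feature of the exterior algebra
that we need is available in a commutative ring, and so
Theorem~\ref{thm:green} can be used as it stands.

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
    Part (b) follows from $\dim A_{k-1} \ge \rho_k(A)$.

    For (a), let $\Delta$ be a simplicial complex on $[n]$, take an infinite
    field $\kk$ of characteristic two, and consider
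    \[
        A \ := \ \kk[x_1,\dots,x_n] \big/
        \bigl( I_\Delta + (x_1^2,\dots,x_n^2) \bigr) \, ,
    \]
    where $I_\Delta$ is generated by the monomials $\prod_{i \in \tau} x_i$
    with $\tau \notin \Delta$. Then $\dim A_k = f_{k-1}(\Delta)$, and every
    linear form in $A$ has square zero. We show by induction on $k$ that any
    standard graded algebra with this last property satisfies $\dim A_{k-1} \ge
    \partial_k(r)$, where $r = \dim A_k$. This is clear for $k = 1$. For $k \ge
    2$, choose $x \in A_1$ with $m := \dim xA_{k-1} \ge s := \Partial_k(r)$, as
    Theorem~\ref{thm:green} permits, and let $A'' = A/(0:x)$. Since $x^2 = 0$,
    the kernel of $x \colon A_{k-1} \to A_k$ contains $xA_{k-2} \cong
    A''_{k-2}$. The induction hypothesis applies to $A''$, and $\dim A''_{k-1}
    = m$. With Lemma~\ref{lem:num}(i) we get
    \[
        \dim A_{k-1} \ \ge \ m + \partial_{k-1}(m)
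        \ \ge \ s + \partial_{k-1}(s) \ = \ \partial_k(r) \, . \qedhere
    \]
\end{proof}

\end{document}
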